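\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathcal{P}\mathbb{N}}
\newcommand{\tbD}{\mathbf{D}}
\newcommand{\tlD}{\mathrm{D}}
\newcommand{\CK}{\omega_1^{\mathit{CK}}}
\newcommand{\uup}{{\Uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Wadge Hardness in Scott Spaces\\ via a Single Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Becher and Grigorieff that
characterizes Wadge hardness for the classes of the Hausdorff difference
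hierarchy in continuous domains by alternating decreasing chains.
We topologize an ordinal by its initial segments and show that each
condition in the theorem says that one fixed subset of this ordinal
reduces to the given set.
The argument uses no domain theory and is valid in all $T_0$ spaces.
It also proves the effective version, for the usual notion of effective map.
For the stricter notion used in the original statement, we show that
one implication is false and we prove the others.
\end{abstract}

\section{Introduction}

Wadge reducibility compares subsets of topological spaces by means of
continuous inverse images (Wadge 1972).
In zero-dimensional Polish spaces it is studied with infinite games.
In spaces with the Scott topology, such as the space $\PN$ of sets of
natural numbers, the main tool is the order.
Tang (1979) related the finite levels of the Hausdorff difference
hierarchy of $\PN$ to alternating chains, and Selivanov (2005) treated
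the transfinite levels in $\omega$-algebraic domains with alternating trees.
More recently, Duparc and Vuilleumier (2020) used homomorphisms of
two-colored posets to show that the Wadge order on $\PN$ is ill-founded
and has infinite antichains, already within the differences of $\omega$
open sets.

Becher and Grigorieff (2015, Theorem 4.8) proved that a subset of a
continuous domain is Wadge hard for the Hausdorff class $\tbD_\alpha$
exactly when it has an alternating decreasing chain of length $\alpha+1$,
and they gave an effective version.
Their proof, the only one we know of, rests on the structure of domains.
It produces sets in $\tbD_\alpha$ by embedding the domain in a powerset,
and it obtains the continuity of the reductions from the interpolation
property.
Effectiveness takes a separate computation with the way-below relation,
followed by a transfer through $\PN$.

In this paper we show that none of this is needed.
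Give $\alpha+1$ the topology of initial segments, and let $E$ consist of
the ordinals whose parity differs from that of $\alpha$.
Then $\tbD_\alpha$ is the class of sets that reduce to $E$, and an
alternating decreasing chain for $H$ is the same thing as a reduction of
$E$ to $H$.
Moreover, in any space with a strictly decreasing chain of length
$\alpha+1$, the set $E$ reduces to a set in $\tbD_\alpha$.
Each of these facts takes a few lines, effective version included, and the
theorem follows by transitivity of reducibility.
The reductions we end up with are those of Becher and Grigorieff; the
simplification comes from factoring them through $E$.

The paper is organized as follows.
\S\ref{s:preliminaries} fixes the definitions.
\S\ref{s:chains} contains the whole proof: Lemma~\ref{l:E} gives the three
facts above and Theorem~\ref{thm:main} is the characterization, for
arbitrary $T_0$ spaces.
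\S\ref{s:versus}, on which the proof does not depend, compares the usual
notion of effective map with the two notions of Becher and Grigorieff.
On their effective domains it coincides with one of them.
With the other, which is the one in their statement, one implication fails
(Proposition~\ref{p:counterexample}) and we prove all the remaining ones
(Corollary~\ref{cor:strict}).
Our references to their paper follow the arXiv version.

\section{Preliminaries}\label{s:preliminaries}

All spaces are $T_0$, and $\alpha$ is a countable ordinal.
We write $\beta\sim\alpha$ when the ordinals $\beta$ and $\alpha$ are both
even or both odd, and $\CK$ for the first non computable ordinal.

\subsection{Hausdorff Classes and Wadge Hardness}

For a sequence $(U_\beta)_{\beta<\alpha}$ of subsets of a space $P$, let
\[
D_\alpha((U_\beta)_{\beta<\alpha})
=\bigcup_{\beta<\alpha,\ \beta\not\sim\alpha}
\Bigl(U_\beta\setminus\bigcup_{\gamma<\beta}U_\gamma\Bigr).
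\]
The class $\tbD_\alpha(P)$ consists of the sets obtained in this way from
open sets $U_\beta$.
A {\it reduction} of $X\subseteq P$ to $H\subseteq Q$ is a continuous map
$f:P\to Q$ with $X=f^{-1}(H)$. If there is one we write $X\leq_W H$.
The set $H$ is {\it Wadge hard} for a class when all members of the class
reduce to it, and {\it Wadge complete} when it is also a member.

\subsection{Specialization Order and Domains}

In a space $P$, we write $x\sqsubseteq y$ when $y$ lies in all the open
neighborhoods of $x$. This is a partial order, and all chains are taken
with respect to it.
Let $\down y=\{x\mid x\sqsubseteq y\}$.
By definition of $\sqsubseteq$, for any basis $\mathcal B$ of the topology,
\begin{equation}\label{eq:down}
P\setminus\down y=\bigcup\{B\in\mathcal B\mid y\notin B\}.
\end{equation}
For a domain with its Scott topology, $\sqsubseteq$ is the order of the
domain; see (Gierz et al.\ 2003) for the terminology.
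In particular, on the $\omega$-algebraic domain $\PN$ it is inclusion.

\subsection{Effectivization}\label{ss:effective}

A {\it presented space} is a space together with an enumeration $(B_i)_i$
of a basis of its topology.
An $\omega$-continuous domain with an enumerated basis $(p_i)_i$ is
presented by the sets $B_i=\uup p_i=\{x\mid p_i\ll x\}$, where $\ll$ is the
way-below relation.
It is an {\it effective domain} if the relation $p_i\ll p_j$ is
computably enumerable (c.e.).
The effective domain $\PN$ is presented by the sets $\{X\mid F\subseteq X\}$,
for $F$ finite.

\begin{definition}\label{def:effective}
Let $P,Q$ be presented by $(B_i)_i$ and $(B'_j)_j$.
\begin{enumerate}
\item A sequence $(x_k)_k$ of points of $P$ is {\it effective}
(respectively {\it computable}) if the relation $x_k\in B_i$ is c.e.\
(respectively computable).
\item A sequence $(U_k)_k$ of open subsets of $P$ is {\it effective} if
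there is a c.e.\ set $W$ such that $U_k=\bigcup\{B_i\mid(k,i)\in W\}$ for
all $k$.
\item A map $f:P\to Q$ is {\it effective} if $(f^{-1}(B'_j))_j$ is an
effective sequence of open sets.
\end{enumerate}
\end{definition}

Item 3 is the usual notion of computable map between such spaces, cf.\
(Selivanov 2019).
Effective maps are continuous, and they are closed under composition
because inverse images commute with unions.
{\it Effective hardness} is hardness by effective reductions.

For $\alpha<\CK$ we fix a computable well-ordering of type $\alpha+1$ and
identify the ordinals $\beta\leq\alpha$ with their codes.
The effective class $\tlD_\alpha(P)$ consists of the sets
$D_\alpha((U_\beta)_{\beta<\alpha})$ where $(U_\beta)_{\beta<\alpha}$ is an
effective sequence of open sets.
As in the proof of Becher and Grigorieff, the same coding is used for this
class and for chains.
We suppose that $\beta\mapsto\beta+1$ is computable on $\alpha$, as it is
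for Kleene's notations. Note~\ref{note:successor} removes this assumption.

\section{Wadge Hardness and Alternating Decreasing Chains}\label{s:chains}

\subsection{The Ordinal $\alpha+1$ as a Space}

\begin{definition}
Let $H\subseteq Q$.
An {\it $H$-alternating $(\alpha+1)$-chain} is a strictly decreasing
sequence $(y_\beta)_{\beta\leq\alpha}$ in $Q$ such that
$y_\beta\in H\Leftrightarrow\beta\not\sim\alpha$ for all $\beta\leq\alpha$.
\end{definition}

\begin{definition}
Let $S$ be the set $\{\beta\mid\beta\leq\alpha\}$ with the initial segments
as open sets. If $\alpha<\CK$, it is presented by the intervals $[0,\beta]$,
for $\beta\leq\alpha$.
Let $E=\{\beta\in S\mid\beta\not\sim\alpha\}$.
\end{definition}

\begin{lemma}\label{l:E}
Let $P,Q$ be spaces, $X\subseteq P$ and $H\subseteq Q$.
\begin{enumerate}
\item $X\leq_W E$ if and only if $X\in\tbD_\alpha(P)$.
\item $E\leq_W H$ if and only if there is an $H$-alternating
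$(\alpha+1)$-chain.
\item If $P$ has a strictly decreasing chain $(x_\beta)_{\beta\leq\alpha}$
then $E\leq_W A$ for some $A\in\tbD_\alpha(P)$.
\end{enumerate}
For presented spaces and $\alpha<\CK$, the same holds with effective
reductions, $\tlD_\alpha$ in place of $\tbD_\alpha$, an effective chain in
item 2 and a computable chain in item 3.
\end{lemma}

\begin{proof}
1. Let $X=D_\alpha((U_\beta)_{\beta<\alpha})$ with the $U_\beta$'s open.
Put $U_\alpha=P$ and let $\tau(x)$ be the least $\beta$ such that
$x\in U_\beta$. Then
\[
X=\tau^{-1}(E)
\qquad\text{and}\qquad
\tau^{-1}([0,\beta])=\bigcup_{\gamma\leq\beta}U_\gamma .
\]
So $\tau:P\to S$ is a reduction, and it is effective if $(U_\beta)_\beta$ is.
Conversely, for any $\tau:P\to S$ we have
$\tau^{-1}(E)=D_\alpha((\tau^{-1}([0,\beta]))_{\beta<\alpha})$.

2. View a sequence $(y_\beta)_{\beta\leq\alpha}$ as a map $y:S\to Q$.
It is continuous exactly when $\{\beta\mid y_\beta\in V\}$ is an initial
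segment for each open $V$, that is, when $y_\delta\sqsubseteq y_\beta$ for
all $\beta\leq\delta$.
The equality $y^{-1}(H)=E$ is the alternation condition, and it forces
$y_{\beta+1}\neq y_\beta$.
Thus the reductions of $E$ to $H$ are the $H$-alternating
$(\alpha+1)$-chains.

If such a chain is effective then so is the map, since
$y^{-1}(B'_j)=\bigcup\{[0,\beta]\mid y_\beta\in B'_j\}$.
If the map is effective, as witnessed by $W$, then so is the chain, since
$y_\beta\in B'_j\Leftrightarrow\exists\delta\geq\beta\ (j,\delta)\in W$.

3. For $\beta<\alpha$ let $U_\beta=P\setminus\down x_{\beta+1}$.
By~\eqref{eq:down} these sets are open, and they form an effective
sequence if the chain is computable.
Since $x_\delta\in U_\beta\Leftrightarrow\delta\leq\beta$, the chain is
$A$-alternating for $A=D_\alpha((U_\beta)_{\beta<\alpha})$.
Apply item 2.
\end{proof}

\begin{remark}
These ideas have classical antecedents.
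For $\alpha=1$, item 1 is the description of open sets by maps into the
Sierpi\'nski space.
In general $\tau$ is the rank implicit in the difference operation
(Kechris 1995, \S22.E), familiar as an ordinal bound on mind changes, cf.\
(de Brecht 2014).
The non effective part of item 3 is an instance of the injectivity of
continuous lattices (Scott 1972): the chain is a copy of $S$, hence a
retract of $P$.
\end{remark}

\subsection{The Characterization of Hardness}

\begin{theorem}\label{thm:main}
Let $Q$ be a $T_0$ space, $H\subseteq Q$ and $\alpha<\omega_1$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item[$(i)$] For every space $P$, the set $H$ is Wadge hard for
$\tbD_\alpha(P)$.
\item[$(ii)$] $H$ is Wadge hard for $\tbD_\alpha(\PN)$.
\item[$(iii)$] For some space $P$ having a strictly decreasing chain of
length $\alpha+1$, the set $H$ is Wadge hard for $\tbD_\alpha(P)$.
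\item[$(iv)$] $Q$ contains an $H$-alternating $(\alpha+1)$-chain.
\end{enumerate}
\item If $Q$ is presented and $\alpha<\CK$, the following are equivalent.
\begin{enumerate}
\item[$(i_e)$] For every presented space $P$, the set $H$ is Wadge hard for
$\tbD_\alpha(P)$ and effectively Wadge hard for $\tlD_\alpha(P)$.
\item[$(ii_e)$] $H$ is effectively Wadge hard for $\tlD_\alpha(\PN)$.
\item[$(iii_e)$] For some presented space $P$ having a computable strictly
decreasing chain of length $\alpha+1$, the set $H$ is effectively Wadge
hard for $\tlD_\alpha(P)$.
\item[$(iv_e)$] $Q$ contains an effective $H$-alternating $(\alpha+1)$-chain.
\end{enumerate}
\end{enumerate}
In each of $(i)$, $(iii)$, $(i_e)$, $(iii_e)$ one may restrict $P$ to any
class of spaces that contains $\PN$.
\end{theorem}

\begin{proof}
We prove both parts at once.
By item 2 of Lemma~\ref{l:E}, condition $(iv)$ says that $E\leq_W H$, and
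$(iv_e)$ says that this holds effectively.

$(i)\Rightarrow(ii)$. Take $P=\PN$.

$(ii)\Rightarrow(iii)$. Code the ordinals $\leq\alpha$ by natural numbers.
The intervals $[\beta,\alpha]$, for $\beta\leq\alpha$, form a strictly
decreasing chain in $\PN$, which is computable if the coding is.

$(iii)\Rightarrow(iv)$. With $A$ as in item 3 of the lemma,
$E\leq_W A\leq_W H$.

$(iv)\Rightarrow(i)$. If $X\in\tbD_\alpha(P)$ then, by item 1 of the lemma,
$X\leq_W E\leq_W H$.

In part 2 read these steps with $\tlD_\alpha$ and effective reductions; the
non effective half of $(i_e)$ follows from $(iv)\Rightarrow(i)$.
The last assertion holds because the first two steps use only $P=\PN$.
\end{proof}

The conditions of Becher and Grigorieff are obtained by restricting $P$ to
continuous domains in $(i)$ and $(iii)$, to effective $\omega$-continuous
domains in $(i_e)$, and to effective $\omega$-algebraic domains in $(iii_e)$.
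Their Corollary 4.10 on complete sets extends in the same way.

\begin{corollary}
If a space $P$ has a strictly decreasing chain of length $\alpha+1$ then
$\tbD_\alpha(P)$ has a Wadge complete set.
If $P$ is presented, $\alpha<\CK$ and the chain is computable, this set can
be taken effectively Wadge complete for $\tlD_\alpha(P)$.
\end{corollary}

\begin{proof}
With $A$ as in item 3 of Lemma~\ref{l:E}, $X\leq_W E\leq_W A$ for every $X$
in the class.
\end{proof}

\begin{note}\label{note:successor}
Computability of the successor was used only in item 3 of Lemma~\ref{l:E}.
For an arbitrary computable well-ordering, write $\alpha=\lambda+n$ with
$\lambda$ zero or limit and $n$ finite.
For $\beta<\lambda$ take $U_\beta=P\setminus\down x_\beta$ and
$z_\beta=x_{\beta+1}$.
For the finitely many other indices keep $U_\beta$ as it was and take
$z_\beta=x_\beta$.
Both sequences are effective since, for $\beta<\lambda$, we have
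$z_\beta\in B_i\Leftrightarrow\exists\delta>\beta\ x_\delta\in B_i$.
If $\delta<\lambda$, the least $\beta$ with $z_\delta\in U_\beta$ is
$\delta+2$, which has the parity of $\delta$; for $\delta\geq\lambda$
nothing has changed.
So $(z_\beta)_{\beta\leq\alpha}$ is $A$-alternating, and item 2 applies as
before.
\end{note}

\section{Effective Maps Versus Strictly Effective Maps}\label{s:versus}

Becher and Grigorieff (2015, Definitions 2.5 and 2.9) consider two notions
of effectiveness for a continuous map $f:P\to Q$.
We call $f$ {\it strictly effective} if the relation $f(B_i)\subseteq B'_j$
is c.e.; this is the notion in their Theorem 4.8.
When $P,Q$ are domains with bases $(p_i)_i$, $(q_j)_j$, they call $f$
{\it domain-effective} if the relation $q_j\ll f(p_i)$, that is
$f(p_i)\in B'_j$, is c.e.

\subsection{Where the Notions Agree}

The next result is close to their Fact 2.14 and Proposition 2.15.

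\begin{proposition}\label{p:notions}
Let $f:P\to Q$ be a continuous map between presented spaces.
\begin{enumerate}
\item If $f$ is strictly effective then it is effective.
\item If $P,Q$ are $\omega$-continuous domains and $P$ is effective, then
$f$ is effective if and only if it is domain-effective.
\item If moreover all the $p_i$'s are compact, the three notions coincide.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The open set $f^{-1}(B'_j)$ is the union of the $B_i$'s it contains.

2. If $W$ witnesses that $f$ is effective then
$f(p_i)\in B'_j\Leftrightarrow\exists k\ ((j,k)\in W\wedge p_k\ll p_i)$.
Conversely, a Scott open set is the union of the $\uup p_i$'s for the
$p_i$'s it contains, so
$f^{-1}(B'_j)=\bigcup\{\uup p_i\mid f(p_i)\in B'_j\}$.

3. Now $p_i$ is the least element of $\uup p_i$, so
$f(\uup p_i)\subseteq B'_j\Leftrightarrow f(p_i)\in B'_j$.
\end{proof}

Thus, for effective domains $P$, part 2 of Theorem~\ref{thm:main} holds
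verbatim with domain-effective reductions. For strictly effective ones we
have the following.

\begin{corollary}\label{cor:strict}
Let $Q$ be an $\omega$-continuous domain with an enumerated basis, and read
part 2 of Theorem~\ref{thm:main} with strictly effective reductions.
Then $(i_e)\Rightarrow(ii_e)\Leftrightarrow(iii_e)\Leftrightarrow(iv_e)$.
The last three conditions are equivalent to $(i_e)$ restricted to effective
$\omega$-algebraic domains presented by compact elements.
\end{corollary}

\begin{proof}
The steps $(i_e)\Rightarrow(ii_e)\Rightarrow(iii_e)$ are unchanged, also for
the restricted $(i_e)$, since $\PN$ is such a domain.
For $(iii_e)\Rightarrow(iv_e)$ use the theorem and item 1 of
Proposition~\ref{p:notions}.
To get the restricted $(i_e)$ from $(iv_e)$ use the theorem and item 3.
\end{proof}

\subsection{A Counterexample}

The one implication left out of Corollary~\ref{cor:strict} is false.

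\begin{proposition}\label{p:counterexample}
With strictly effective reductions, $(iv_e)$ does not imply $(i_e)$ for
effective $\omega$-continuous domains, even when $\alpha=1$.
\end{proposition}

\begin{proof}
Let $Q$ be the two-element domain $0\sqsubset1$ and $H=\{1\}=\uup1$.
The chain $(1,0)$ witnesses $(iv_e)$.
Let $P=\N\times[-1,1]$ be the disjoint sum of countably many copies of the
real interval with its usual order.
As a basis take the pairs $(n,q)$ with $q$ rational and $-1\leq q<1$,
enumerated computably.
We have $\uup(n,-1)=\{n\}\times[-1,1]$ and $\uup(n,q)=\{n\}\times(q,1]$ for
$q>-1$.
So $P$ is an effective $\omega$-continuous domain, and inclusion between
basic open sets is even decidable.
Let
\[
X=\bigcup\{\uup(n,2^{-s})\mid s\geq1
\text{ and the $n$-th Turing machine runs for more than $s$ steps}\}.
\]
Then $X\in\tlD_1(P)$, and its only reduction to $H$ is its characteristic
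function $f$.
Now $f(\uup(n,0))\subseteq\uup1$ if and only if $\{n\}\times(0,1]\subseteq X$,
if and only if the $n$-th machine never halts.
This condition on $n$ is not c.e., so $f$ is not strictly effective.
\end{proof}

\begin{remark}
The last step of the original proof composes two strictly effective maps.
In the example, $f$ is the composition of the embedding
$x\mapsto\{i\mid p_i\ll x\}$ of $P$ in $\PN$ with the characteristic
function of an effectively open subset of $\PN$.
The first map is strictly effective because inclusion between basic open
sets is decidable, and the second by Proposition~\ref{p:notions}.
So strictly effective maps are not closed under composition, contrary to
Fact 2.6 of Becher and Grigorieff (2015).
With Definition~\ref{def:effective} the difficulty does not arise, and their
theorem holds in full.
\end{remark}

\end{document}
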